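\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BOP}{\mathbf{B}}
\newcommand{\LOP}{\mathbf{L}}
\newcommand{\BH}{\mathbf{B}(\mathcal{H})}
\newcommand{\LH}{\mathbf{L}(\mathcal{H})}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\D}{D^*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Tridiagonal matrices and embedding of $*$-doubles in $\BH$.}
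\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Popovych's theorem that every operator
algebra $\A$ has a completely isometric copy which, after a similarity
of condition number $1+\eps$, generates the $*$-double $\A*\A^*$. The
proof computes one corner of a product of block tridiagonal matrices.
The same computation embeds the $*$-double of every countably generated
algebra in the operators on a pre-Hilbert space. This last assertion
was originally stated for all algebras, and we show that it fails in
dimension $\aleph_1$.
\end{abstract}

\section{Introduction}

The theorem of Blecher, Ruan and Sinclair~\cite{BRS} recognizes the
subalgebras of $\BH$ among algebras with matrix norms. For an algebra
$\A$ given without norms, S.~Popovych~\cite{Pop} reduced the embedding
problem to the corresponding problem for a $*$-algebra, the $*$-double
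$\D(\A)=\A*\A^*$. His main result (Theorem~11 in the arXiv version
of~\cite{Pop}, to which we refer throughout) makes two assertions. The
first is that $\D(\A)$ always has a faithful $*$-representation on a
pre-Hilbert space. The second is that an operator algebra $\A$ has a
completely isometric copy $\A_1\subseteq\BH$ such that $S^{-1}\A_1S$
generates $\D(\A)$ for a suitable $S$ with
$\norm{S}\norm{S^{-1}}=1+\eps$, where $\eps>0$ is arbitrary.

The proofs known to us treat the two assertions by unrelated methods.
The first is quoted in~\cite{Pop} from earlier work
(see~\cite{PopO,PV}), where a faithful positive functional is built by
means of Gr\"obner bases and an induction on Gram determinants. For
the second, $\A$ is placed in a $C^*$-algebra $\B$, and another
Gr\"obner basis argument embeds $\D(\B)$ in the free product of $\B$
and two copies of $\D(\Complex[\mathbb{Z}_2])$. One then represents
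$\D(\Complex[\mathbb{Z}_2])$ faithfully and applies Avitzour's results
on free products of states~\cite{Avitzour}.

In this paper one construction serves for both. Given a non-zero
$x\in\D(\A)$, we write down a finite rank operator $N$ with $N^2=0$
such that conjugation by $I-tN$ gives a representation which does not
annihilate $x$. Only linear algebra is used, and even the normal form
theorem for free products is not needed. A direct sum over $x$
finishes the proof (see Theorem~\ref{main}).

The second assertion is obtained in full. The first needs a
correction, since it is false for arbitrary algebras
(Example~\ref{counter}). In fact the construction in~\cite{PopO,PV}
runs along a countable basis, and the result on $*$-doubles is stated
in~\cite{PV} for finitely generated algebras. We prove the first
assertion for every algebra for which it is true, namely whenever $\A$
itself acts faithfully by adjointable operators on a pre-Hilbert
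space, and we prove that all countably generated algebras do so.

The idea of freeing an algebra from its adjoint by a similarity is due
to Popovych. Detecting a word of length $n$ on a path with $n+1$
vertices is the classical way to show that free groups are residually
finite. The products of commutators that appear below are akin to the
description of $\A*\A$ by noncommutative differential
forms~\cite{CQ}. The sources of the arguments in Section~\ref{prehilb}
are indicated there.

\section{Words in $*$-Doubles.}\label{words}

We work with complex associative algebras having a unit $e$.
Subalgebras and homomorphisms are unital. Inner products are linear in
the first variable. For a pre-Hilbert space $\h$, the $*$-algebra
$\LH$ consists of the linear maps $T\colon\h\to\h$ that have an adjoint
$T^*\colon\h\to\h$. An {\it operator algebra} is a subalgebra, not
necessarily closed, of $\BH$ for a Hilbert space $\h$. An operator on
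$\h$ acts diagonally on any direct sum of copies of $\h$, and we keep
the same symbol for it there. We write $[T,b]=Tb-bT$.

\begin{definition}
Let $\A^*$ be the algebra of symbols $a^*$, $a\in\A$, with the
operations that make $a\mapsto a^*$ a conjugate-linear
anti-isomorphism. The {\it $*$-double} $\D(\A)$ is the unital free
product $\A*\A^*$, with the involution that exchanges $a$ and $a^*$.
\end{definition}

Every homomorphism $\rho\colon\A\to\LH$ extends uniquely to a
$*$-homomorphism $\D(\A)\to\LH$, by $a^*\mapsto\rho(a)^*$. The image of
the extension is the $*$-algebra generated by $\rho(\A)$.

Fix a linear basis $\set{e}\sqcup X$ of $\A$. The elements of the
disjoint sets $X$ and $X^*$ are called {\it letters}, and two letters
have the same {\it type} if both lie in $X$ or both lie in $X^*$. A
{\it word} of length $n\ge0$ is a product $c_n\cdots c_1$ of letters
whose types alternate. The words span $\D(\A)$, because a product of
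two letters of one type is a linear combination of $e$ and letters of
that type.

\section{Representations on pre-Hilbert spaces.}\label{prehilb}

This section concerns only the first assertion and is not needed for
operator algebras.

Goodearl, Menal and Moncasi~\cite{GMM} showed that an algebra of
countable dimension can be realized by matrices with finitely many
non-zero entries in each row and column (see also~\cite{Nielsen}). The
next proposition is a form of their result. We include a proof, which
uses Mackey's construction of biorthogonal bases~\cite{Mackey}.

\begin{proposition}\label{countable}
A countably generated algebra $\A$ has an inner product for which all
left multiplications have adjoints. In particular, $\A$ is isomorphic
to a subalgebra of $\LOP(\A)$.
\end{proposition}
\begin{proof}
In finite dimension any inner product will do. Otherwise $\A$ has a
basis $a_1,a_2,\ldots$, with coordinate functionals $f_1,f_2,\ldots$.
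Let $W$ be the span of the functionals $v\mapsto f_i(a_jv)$. It
contains all $f_i$, and together with $g$ it contains $v\mapsto g(av)$
for every $a\in\A$. Its dimension is countably infinite, so we may
enumerate a basis of $W$ as well.

We construct bases $(v_n)$ of $\A$ and $(g_n)$ of $W$ with
$g_i(v_j)=\delta_{ij}$. Suppose the terms with indices less than $n$
have been chosen. For $v\in\A$ and $g\in W$ put
\[
v'=v-\sum_{i<n}g_i(v)v_i,\qquad g'=g-\sum_{i<n}g(v_i)g_i.
\]
Then $g_i(v')=g'(v_i)=0$ for $i<n$, and $g'(v')=g(v')=g'(v)$. If $n$ is
odd, take the first basis element $v$ of $\A$ with $v'\ne0$ and any
$g\in W$ with $g(v')=1$. If $n$ is even, take the first basis element
$g$ of $W$ with $g'\ne0$ and any $v\in\A$ with $g'(v)=1$. In both cases
set $v_n=v'$ and $g_n=g'$. The odd steps ensure that the $v_n$ span
$\A$, and the even steps that the $g_n$ span $W$.

Declare $(v_n)$ orthonormal. Then $g_n=\ip{\cdot}{v_n}$, so
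$W=\set{\ip{\cdot}{u}:u\in\A}$. For $a,u\in\A$ the functional
$v\mapsto\ip{av}{u}$ lies in $W$, and hence equals
$\ip{\cdot}{\tilde u}$ for a unique $\tilde u\in\A$. The map
$u\mapsto\tilde u$ is the adjoint of left multiplication by $a$.
\end{proof}

The countability hypothesis cannot be relaxed to any larger cardinal.
The following example is modelled on the non-topologizable algebras of
M\"uller~\cite{Muller} and of Frankiewicz and Plebanek~\cite{FP}.

\begin{example}\label{counter}
For each ordinal $\beta<\omega_1$ choose an injection
$h_\beta\colon\set{\alpha:\alpha<\beta}\to\mathbb{N}$. Let $\A$ have
the basis $e$, $z$, $a_\alpha$, $b_\alpha$ ($\alpha<\omega_1$), where
\[
a_\alpha b_\beta=h_\beta(\alpha)z\qquad(\alpha<\beta)
\]
and all other products of two basis elements different from $e$ are
zero. A product of three such elements vanishes in either bracketing,
so $\A$ is associative. Its dimension is $\aleph_1$.

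Suppose that $\rho\colon\A\to\LH$ is a homomorphism with
$\rho(z)\ne0$. Choose $\xi,\eta\in\h$ with $\ip{\rho(z)\xi}{\eta}=1$.
For $\alpha<\beta$ we have
\[
h_\beta(\alpha)=\ip{\rho(b_\beta)\xi}{\rho(a_\alpha)^*\eta}
\le\norm{\rho(b_\beta)\xi}\,\norm{\rho(a_\alpha)^*\eta}.
\]
Since $\omega_1$ is uncountable, $\norm{\rho(a_\alpha)^*\eta}$ is
bounded on some countably infinite set $\Gamma$ of indices. Take
$\beta<\omega_1$ greater than every element of $\Gamma$. Then the
injection $h_\beta$ is bounded on $\Gamma$, which is impossible. Thus
neither $\A$ nor the larger algebra $\D(\A)$ embeds in any $\LH$.
\end{example}

\section{Embedding of $*$-Doubles.}\label{embed}

In the two lemmas below $\A$ is a subalgebra of $\LOP(\h_0)$, where
$\h_0\neq0$ is a pre-Hilbert space. A letter $b^*\in X^*$ acts on
$\h_0$ as the adjoint of $b$. Letters of different types count as
different even when they act as the same operator.

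We first use commutators to tell letters of one type apart.

\begin{lemma}\label{rankone}
Let $Y\subseteq X$ be finite. There are $m\ge1$, a non-zero vector
$\xi\in\h_0^m$, and bounded rank one operators $T_c\in\LOP(\h_0^m)$,
$c\in Y\cup Y^*$, such that
\[
[T_c,b]\,\xi=\delta_{b,c}\,\xi
\]
for all letters $b,c\in Y\cup Y^*$ of the same type.
\end{lemma}
\begin{proof}
Let $E\subseteq\LOP(\h_0)$ be the finite dimensional span of $I$, $Y$
and $Y^*$. Choose $m$ and $\xi\in\h_0^m$ so that
$\set{b\in E:b\xi=0}$ has the least possible dimension. This subspace
is zero, since otherwise appending a suitable coordinate to $\xi$
would make it smaller.

Given $c$, let $b$ run over the letters in $Y\cup Y^*$ of the same type
as $c$. The vectors $b\xi$ together with $\xi$ are linearly
independent. Hence their span contains a vector $\eta$ with
$\ip{\xi}{\eta}=0$ and $\ip{b\xi}{\eta}=\delta_{b,c}$. The operator
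$T_c=\ip{\cdot}{\eta}\xi$ satisfies $T_c\xi=0$ and
$T_cb\xi=\delta_{b,c}\xi$, as required.
\end{proof}

Placing these operators along a path, we can read off the coefficient
of a longest word.

\begin{lemma}\label{corner}
Let $x\in\D(\A)$ be non-zero. There are a finite direct sum $\K$ of
copies of $\h_0$ and a bounded finite rank operator $N\in\LOP(\K)$ with
$N^2=0$ such that, for every $t>0$, the $*$-homomorphism
$\pi\colon\D(\A)\to\LOP(\K)$ determined by
\[
\pi(a)=(I+tN)\,a\,(I-tN)\qquad(a\in\A)
\]
satisfies $\pi(x)\ne0$.
\end{lemma}
\begin{proof}
Write $x$ as a linear combination of distinct words with non-zero
coefficients. Let $c_n\cdots c_1$ be one of the longest among them, and
let $\lambda$ be its coefficient. If $n=0$ we take $\K=\h_0$ and $N=0$,
so assume $n\ge1$. Apply Lemma~\ref{rankone} to a finite set $Y$ such
that $Y\cup Y^*$ contains all the letters used.

Let $\K=\K_0\oplus\cdots\oplus\K_n$, where each $\K_j$ is $\h_0^m$. For
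$1\le k\le n$ let $R_k$ be the operator on $\K$ whose only non-zero
block is $T_{c_k}\colon\K_{k-1}\to\K_k$. Put
\[
N=\sum_{k:\ c_k\in Y}R_k\ -\sum_{k:\ c_k\in Y^*}R_k^*.
\]
Since the types alternate, the indices in the first sum have one
parity and those in the second sum have the other. Let $\K_+$ be the
sum of the $\K_j$ with $j$ of the first parity. Each term of $N$
vanishes on $\K_+$ and has its range in $\K_+$. As $\K_+$ is invariant
under $\A$, we get $NaN=0$ for all $a\in\A$. In particular $N^2=0$, so
$I+tN=(I-tN)^{-1}$ and $\pi$ is well defined. Moreover,
\[
\pi(a)=a+t[N,a],\qquad \pi(a^*)=a^*+t[-N^*,a^*]\qquad(a\in\A).
\]

Thus $\pi(b)$ is block tridiagonal for each letter $b\in Y\cup Y^*$.
Note that $-N^*$ is given by the same formula as $N$, with $Y$ and
$Y^*$ exchanged. So the block $\pi(b)_{k,k-1}$ is $t[T_{c_k},b]$ if $b$
and $c_k$ have the same type, and zero otherwise. In both cases
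\begin{equation}\label{step}
\pi(b)_{k,k-1}\,\xi=t\,\delta_{b,c_k}\,\xi.
\end{equation}

A tridiagonal matrix raises the block index by at most one. Hence
$\pi(w)_{n,0}=0$ for each word $w$ in $Y\cup Y^*$ of length less than
$n$, while for a word of length $n$
\[
\pi(b_n\cdots b_1)_{n,0}
=\pi(b_n)_{n,n-1}\cdots\pi(b_2)_{2,1}\,\pi(b_1)_{1,0}.
\]
By~\eqref{step}, this operator sends $\xi$ to $t^n\xi$ if $b_k=c_k$ for
all $k$, and to zero otherwise. Therefore
$\pi(x)_{n,0}\,\xi=\lambda t^n\xi\ne0$.
\end{proof}

We can now prove Popovych's theorem, with its first assertion in
corrected form.

\begin{theorem}\label{main}
Let $\A$ be an associative algebra.
\begin{enumerate}
\item There is an injective $*$-homomorphism $\D(\A)\to\LH$ for some
pre-Hilbert space $\h$ if and only if $\A$ is isomorphic to a
subalgebra of $\LOP(\h_0)$ for some pre-Hilbert space $\h_0$. This is
the case for every countably generated $\A$.
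\item If $\A$ is an operator algebra, then there are a Hilbert space
$\h$ and a completely isometric isomorphism $\phi$ of $\A$ onto an
operator algebra $\A_1\subseteq\BH$ with the following property. For
every $\eps>0$ there is an invertible $S\in\BH$ with
$\norm{S}\norm{S^{-1}}=1+\eps$ such that $a\mapsto S^{-1}\phi(a)S$
extends to a $*$-isomorphism of $\D(\A)$ onto the $*$-algebra generated
by $S^{-1}\A_1S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $\A\subseteq\LOP(\h_0)$. For each non-zero $x\in\D(\A)$ take
$\K_x$ and $N_x$ from Lemma~\ref{corner}. The direct sum of the
corresponding $*$-homomorphisms, with $t=1$, acts on the algebraic
orthogonal sum of the $\K_x$ and is injective. The converse holds
because $\A\subseteq\D(\A)$. Together with
Proposition~\ref{countable}, this proves statement~1.

Now let $\h_0$ be a Hilbert space and $\A\subseteq\BOP(\h_0)$. The
Hilbert space direct sum
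\[
\h=\h_0\oplus\h_0\oplus\bigoplus_{x\ne0}\K_x
\]
is a sum of copies of $\h_0$, so the diagonal action $\phi$ of $\A$ on
$\h$ is completely isometric. Let $\A_1=\phi(\A)$. Given $\eps>0$, put
$r=\sqrt{1+\eps}$, choose $t_x>0$ with $t_x\norm{N_x}\le r-1$, and set
\[
S=rI\oplus r^{-1}I\oplus\bigoplus_{x\ne0}(I-t_xN_x).
\]
Since $(I-t_xN_x)^{-1}=I+t_xN_x$ and $\norm{I\pm t_xN_x}\le r$, the
operator $S$ is invertible and $\norm{S}=\norm{S^{-1}}=r$. The
extension of $a\mapsto S^{-1}\phi(a)S$ maps $\D(\A)$ onto the
$*$-algebra generated by $S^{-1}\A_1S$. It is injective because, by
Lemma~\ref{corner}, the image of each $x\ne0$ is non-zero on $\K_x$.
\end{proof}

\begin{corollary}[Popovych]
An algebra $\A$ embeds in a $C^*$-algebra exactly when $\D(\A)$ embeds
in a $C^*$-algebra as a $*$-algebra.
\end{corollary}
\begin{proof}
One direction follows from the Gelfand--Naimark theorem and
statement~2, and the other from the inclusion $\A\subseteq\D(\A)$.
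\end{proof}

\begin{remark}
Our convention that the unit of an operator algebra is the identity
operator loses nothing. A unit of norm one is an orthogonal projection,
and restriction to its range is completely isometric. Conversely,
statement~2 forces $\norm{e}=1$: the unit $S^{-1}\phi(e)S$ of a
$*$-algebra of operators is an orthogonal projection, so
$\norm{e}\le1+\eps$ for every $\eps>0$.
\end{remark}

\end{document}
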